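\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\up}{\nearrow}
\newcommand{\tH}{\widetilde H}

\begin{document}
\title{Chordality of Clutters with Homotopy Cohen--Macaulay or $k$-Decomposable Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikseresht proved that a uniform clutter $\cc$ is chordal if the Alexander dual $\Gamma$ of its clique complex is vertex decomposable. Shellability of $\Gamma$ is known not to suffice. Multiplying $I(\overline\cc)$ by new variables does not change $\Gamma$, and we prove that $y_1\cdots y_mI(\overline\cc)$ comes from a chordal clutter for some $m$ if and only if $\Gamma$ is homotopy Cohen--Macaulay. If $\Gamma$ is shellable of dimension $r\ge 2$, then $m=r-1$ suffices, and this bound is optimal. Without new variables, we show that every $3$-uniform clutter with $1$-decomposable dual is chordal. We also decide, for all pairs $(d,k)$ except $(3,1)$, whether a $d$-dimensional clutter with $k$-decomposable dual must be chordal.
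\end{abstract}

\section{Introduction}

Throughout, $K$ is a field and all clutters and complexes are finite. A squarefree monomial ideal generated in degree $d+1$ is the ideal $I(\overline\cc)$ of non-circuits of a $d$-dimensional uniform clutter $\cc$. For $d=1$, Fr\"oberg's theorem \cite{Fr} says that this ideal has a linear resolution exactly when the graph $\cc$ is chordal. Bigdeli, Yazdan Pour and Zaare-Nahandi \cite{BYZ} defined chordal clutters for every $d$ and proved that their ideals have linear resolutions over all fields. Equivalently, the Alexander dual $\Gamma$ of the clique complex of a chordal clutter is Cohen--Macaulay over all fields. The converse fails, so one asks which properties of $\Gamma$ force chordality.

Nikseresht \cite[Theorem 3.10]{N} showed that vertex decomposability does, and Bigdeli and Faridi \cite{BF} extended this to non-pure complexes; see \cite{BPa} for a recent account. Benedetti and Bolognini \cite{BB} then found non-chordal $2$-dimensional clutters whose duals are shellable, and even $4$-decomposable. Chordality is closely related to Simon's conjecture on completing shellings, which Bolognini and Sentinelli \cite{BS} recently disproved. Building on \cite{G}, Oh \cite{Oh} showed that a shelling of an $r$-dimensional complex can always be completed with $r-2$ new vertices, and that this number is optimal even for $1$-decomposable complexes.

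The complex $\Gamma$ does not determine $\cc$. The clutters $\cc[m]$ defined by the ideals $y_1\cdots y_mI(\overline\cc)$, where the $y_i$ are new variables, all have the dual $\Gamma$. Nikseresht's theorem says that all of them are chordal when $\Gamma$ is vertex decomposable. In Section 3 we prove our main result: \emph{$\cc[m]$ is chordal for some $m$, and then for all larger $m$, if and only if $\Gamma$ is homotopy Cohen--Macaulay}. This characterizes the complexes that are duals of chordal clutters. It applies, for instance, to all constructible complexes and all PL spheres and balls. It also shows that, up to new variables, Fr\"oberg's theorem holds in both directions in degrees at most four.

In Section 4 we show that for shellable $\Gamma$ the clutter $\cc[m]$ is chordal if and only if the $m$-th ascent of $\cc$ is chordal. This gives the optimal bound $m=\dim\Gamma-1$. In Section 5 we allow no new variables. We extend Nikseresht's theorem to $1$-decomposable duals when $d=2$, and we give a counterexample on nine vertices with $2$-decomposable dual. This closes the gap left for $d=2$ between \cite{N} and \cite{BB}. We settle all other pairs $(d,k)$ as well, except $(3,1)$, which we leave open.

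\section{Preliminaries and notations}

\paragraph{Clutters.}
We follow the notation of \cite{N} and write $ab$ for $\{a,b\}$ and $Ex$ for $E\cup\{x\}$. A \emph{$d$-clutter} $\cc$ on $V$ is a family of $(d+1)$-subsets of $V$, called \emph{circuits}. The other $(d+1)$-subsets are the \emph{non-circuits}; they form $\overline\cc$, and their monomials generate $I(\overline\cc)$. We assume $d\ge1$ and $\overline\cc\neq\emptyset$. A \emph{clique} is a subset of $V$ containing no non-circuit, and $\Delta(\cc)$ is the complex of cliques.

A \emph{maximal subcircuit} is a $d$-subset $e$ of a circuit. It is \emph{simplicial} if $N_\cc[e]=e\cup\{v: ev\in\cc\}$ is a clique. Deleting $e$ means removing all circuits that contain $e$. The clutter is \emph{chordal} if all its circuits can be removed by successively deleting simplicial maximal subcircuits.

The \emph{$m$-th ascent} $\cc^{+m}$ is the $(d+m)$-clutter on $V$ formed by the cliques of size $d+m+1$. For a set $Y$ of $m$ new vertices, $\cc[m]$ is the $(d+m)$-clutter on $V\cup Y$ with non-circuits $G\cup Y$, where $G\in\overline\cc$.

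\paragraph{Simplicial complexes.}
We write $\gen{F_1,\dots,F_t}$ for the complex generated by the $F_i$, and $X_W$ for the subcomplex of $X$ induced on $W$. The \emph{dual} of $\cc$ is
\[
\Gamma(\cc)=\gen{V\sm G: G\in\overline\cc}=\{V\sm A: A\se V,\ A\notin\Delta(\cc)\}.
\]
It is pure of dimension $r=|V|-d-2$. Note that $\Gamma(\cc[m])=\Gamma(\cc)$, and that for $m\le r$ the complex $\Gamma(\cc^{+m})$ is the $(r-m)$-skeleton of $\Gamma(\cc)$.

A nonempty face $S$ of a pure complex $\Gamma$ is a \emph{shedding face} if the deletion $\{A\in\Gamma:S\not\se A\}$ is pure of dimension $\dim\Gamma$. The complex is \emph{$k$-decomposable} if it is a simplex, or if it has a shedding face of dimension at most $k$ whose deletion and link are $k$-decomposable. The case $k=0$ is \emph{vertex decomposability}. A $k$-decomposable complex is shellable and has $k$-decomposable links. Connected graphs, matroid complexes and barycentric subdivisions of shellable complexes are vertex decomposable \cite{PB}.

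A pure complex is \emph{homotopy Cohen--Macaulay} if the link $\Lambda$ of every face, including $\emptyset$, is $(\dim\Lambda-1)$-connected; see \cite[Section 11]{Bj}. Here $(-1)$-connected means having a vertex, and every complex is $j$-connected for $j\le-2$.

Given disjoint nonempty sets $Q_p$, one for each vertex $p$ of $Z$, the \emph{inflation} of $Z$ consists of all $A\se\bigcup Q_p$ with $\{p:A\cap Q_p\ne\emptyset\}\in Z$. It is homotopy equivalent to $Z$.

\paragraph{Algebraic background.}
A complex $X$ is \emph{$t$-Leray} if $\tH_i(X_W;K)=0$ for all $W$ and all $i\ge t$. The ideal $I(\overline\cc)$ has a linear resolution over $K$ if and only if $\Delta(\cc)$ is $d$-Leray, if and only if $\Gamma(\cc)$ is Cohen--Macaulay over $K$. It has linear quotients if and only if $\Gamma(\cc)$ is shellable. The $1$-Leray complexes are the clique complexes of chordal graphs. For these facts see \cite{Fr,HH}.

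\paragraph{Steps and collapses.}
Put $[\sigma,T]=\{\rho:\sigma\se\rho\se T\}$. We call the passage from $X$ to $X\cup\gen T$ a \emph{step} if the new faces form an interval $[\sigma,T]$. Its \emph{size} is $|T|$, and it is \emph{proper} if $\sigma\ne T$. A proper step is the reverse of a collapse, so it preserves the homotopy type. We write $X\up_sX'$ if steps of size at least $s$ lead from $X$ to $X'$.

We shall use two ways of adding cones.
\begin{itemize}
\item[(C1)] Suppose that the intervals $[\sigma_i,T_i]$, starting with $\sigma_1=\emptyset$, build a subcomplex $L$ of $X$, as happens in a shelling of $L$. If $w$ is a new vertex, then the intervals $[w\sigma_i,wT_i]$ are steps from $X$ to $X\cup(w*L)$.
\item[(C2)] A cone with apex $w$ can be enlarged to the simplex on its vertices by steps $[\sigma,\sigma w]$: at each stage, take for $\sigma$ a minimal non-face.
\end{itemize}

\begin{lem}\label{basic}
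Suppose that steps $[\sigma_i,T_i]$ of size at least $s$ lead from $X$ to $X'$.
\begin{enumerate}
\item The steps can be chosen so that every proper step has size exactly $s$.
\item Let $B$ be disjoint from all $T_i$, and let $Z\se Z'$ be complexes with $Z'\sm Z=\{\rho\cup\beta:\rho\in X'\sm X,\ \beta\se B\}$. Then the intervals $[\sigma_i,T_i\cup B]$ are steps from $Z$ to $Z'$.
\item If $X'=\gen V$, and $Z\se\gen V$ has the same faces of size less than $s$ as $X$, then $Z\up_s\gen V$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Replace a proper step $[\sigma,T]$ with $|T|>s$ by $[\sigma,T\sm v]$ followed by $[\sigma v,T]$, where $v\in T\sm\sigma$, and repeat.

(ii) A subset of $T_i\cup B$ lies either in $Z$ or in one of the first $i$ intervals.

(iii) Choose the steps as in (i). Whether a proper step is possible then depends only on the faces of size less than $s$, and the other steps do not change these faces. Apply the proper steps to $Z$. Afterwards all missing faces have size at least $s$, and we add them one at a time.
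\end{proof}

A face $e$ is \emph{free} if it lies in a unique facet $N$, possibly $N=e$. If $|e|\le d$, removing $[e,N]$ is a \emph{$d$-collapse}. A complex is \emph{$d$-collapsible} if $d$-collapses remove all its faces. The following lemma is due to Bigdeli and Faridi \cite[Theorem 3.4]{BF}, apart from the dual formulation. We include a proof.

\begin{lem}\label{dict}
For a $d$-clutter $\cc$ on $V$ with $r=\dim\Gamma(\cc)$, the following are equivalent: $\cc$ is chordal; $\Delta(\cc)$ is $d$-collapsible; $\Gamma(\cc)\up_{r+2}\gen V$.
\end{lem}
\begin{proof}
Removing $[e,N]$ from a complex amounts to adding $[V\sm N,V\sm e]$ to its Alexander dual, and $|e|\le d$ means $|V\sm e|\ge r+2$. So the last two conditions are equivalent.

Suppose they hold. By Lemma \ref{basic}(i) we may assume that each collapse has $e=N$ or $|e|=d$. Consider the clutter of faces of size $d+1$ of the current complex. A collapse with $e=N$ does not change it. Any other collapse deletes the maximal subcircuit $e$, whose closed neighborhood is the clique $N$. Hence $\cc$ is chordal.

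Conversely, let $\cc_i$ be obtained by successively deleting simplicial maximal subcircuits $e_1,\dots,e_i$. Each complex $\Delta(\cc_i)\sm\{e_1,\dots,e_i\}$ arises from the previous one by the $d$-collapse at $e_i$. When no circuits remain, all faces have size at most $d$ and can be removed one at a time.
\end{proof}

\section{Clutters with homotopy Cohen--Macaulay dual}

By Lemma \ref{dict}, we must decide when a complex can be enlarged to a simplex by large steps, if new vertices are allowed. We first construct steps without controlling the size of the proper ones. The tool is Whitehead's theorem \cite{Wh}: a finite contractible simplicial complex can be transformed into a vertex by finitely many elementary collapses and their inverses.

\begin{lem}\label{white}
Let $t$ be an integer and let $Z$ be a $(t-3)$-connected complex. Using new vertices, $Z$ can be enlarged to a simplex by steps each of which is proper or has size at least $t$.
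\end{lem}
\begin{proof}
For $t\le1$ all steps are allowed, so let $t\ge2$. For a simplicial map $f:L\to Z$ between complexes with disjoint vertex sets, put
\[
M(f)=Z\cup\bigcup_{\alpha\in L}\gen{\alpha\cup f(\alpha)}.
\]
For each nonempty $\alpha\in L$ choose $z_\alpha\in f(\alpha)$. The faces $\beta\in Z$ with $\alpha\cup\beta\in M(f)$ form a cone with apex $z_\alpha$. Order the intervals $[\alpha\cup\beta,\alpha\cup\beta z_\alpha]$ with $z_\alpha\notin\beta$ by $|\alpha|$ and then by $|\beta|$. They are proper steps from $Z$ to $M(f)$. Moreover, the inclusion $L\se M(f)$ is homotopic to $f$.

One can make $Z$ contractible by attaching finitely many cells of dimension at least $t-1$. Indeed, take $D\ge\max\{\dim Z,t,2\}$, kill the homotopy groups below dimension $D$ in turn, and then attach cells along a basis of the free abelian group $\pi_D\cong H_D$. Up to homotopy, the attachment of a $j$-cell can be realized as follows. Represent the attaching map by a simplicial map $f$ defined on an iterated barycentric subdivision $L$ of the boundary of a $j$-simplex. Pass to $M(f)$ and add a cone over $L$. Since $L$ is shellable, (C1) does this by steps of size $j+1\ge t$. So we may assume that $Z$ is contractible.

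Let $Z=Z_0,Z_1,\dots,Z_l$ be a sequence of elementary collapses and inverse collapses ending in a vertex. We construct complexes $X_i$ that collapse both onto $Z$ and onto a copy $Z_i'$ of $Z_i$. Start with $X_0=Z$. If $Z_i$ collapses onto $Z_{i+1}$, take $X_{i+1}=X_i$. Otherwise take a copy $Z'_{i+1}$ of $Z_{i+1}$ on new vertices. Let $L\se Z'_{i+1}$ correspond to $Z_i$, let $f:L\to Z_i'$ be the isomorphism, and put
\[
X_{i+1}=X_i\cup M(f)\cup Z'_{i+1}.
\]
Since $f$ is an isomorphism, $M(f)$ collapses onto each of $L$ and $Z_i'$. Hence $X_{i+1}$ collapses onto $X_i\cup M(f)$, and then onto $X_i$ and $Z$. It also collapses onto $M(f)\cup Z'_{i+1}$, and then onto $Z'_{i+1}$.

Thus proper steps lead from $Z$ to a complex $X_l$ that is built from a vertex by proper steps. By (C1) and (C2), further proper steps lead to a cone over $X_l$ and then to a simplex.
\end{proof}

Next we make steps large by inflating the new vertices. Lifting a construction through an inflation is an idea of Bolognini and Sentinelli \cite{BS}, developed further by Oh \cite{Oh}.

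\begin{lem}\label{inflate}
Let $X$ be a complex with vertex set $V$ and let $s\ge1$. Call a step $[\sigma,T]$ \emph{good} if $|T|\ge s$ or $T\sm\sigma\not\se V$. If good steps lead from $X$ to a simplex, then so do steps of size at least $s$.
\end{lem}
\begin{proof}
Inflate every complex in the sequence, with $Q_p=\{p\}$ for $p\in V$ and $|Q_p|=s$ for $p\notin V$. This fixes $X$ and turns the last complex into a simplex. A step $[\sigma,T]$ now adds the subsets of $\bigcup_{p\in T}Q_p$ that meet $Q_p$ for every $p\in\sigma$.

Order each $Q_p$, and group the new faces $A$ according to the tuple $q=(\max(A\cap Q_p))_{p\in\sigma}$. Each group is an interval with bottom $\{q_p:p\in\sigma\}$ and top
\[
\bigcup_{p\in T\sm\sigma}Q_p\ \cup\ \bigcup_{p\in\sigma}\{x\in Q_p:x\le q_p\}.
\]
A subset of this top is an old face or has a componentwise smaller or equal tuple. So the intervals, taken in lexicographic order of $q$, are steps. Each has size at least $|T|$, and size at least $s$ if $T\sm\sigma\not\se V$.
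\end{proof}

\begin{thm}\label{expand}
Let $X$ be a complex and $s\ge1$. Then $X\up_s\gen{V'}$ for some set $V'$ with $|V'|\ge s$ if and only if $\link_X\rho$ is $(s-3-|\rho|)$-connected for every $\rho\in X$.
\end{thm}
\begin{proof}
($\Rightarrow$): The condition holds for $\gen{V'}$. Let $\rho\in X$. A step $[\sigma,T]$ either leaves the link of $\rho$ unchanged or changes it by the step $[\sigma\sm\rho,T\sm\rho]$. The latter is a homotopy equivalence or attaches one cell of dimension at least $s-1-|\rho|$. In both cases the link is $(s-3-|\rho|)$-connected before the step if it is so afterwards.

($\Leftarrow$): Let $V$ be the vertex set of $X$. By Lemma \ref{inflate} it is enough to reach a simplex by good steps; further vertices can then be added by (C1). List the faces of $X$ as $\rho_1,\dots,\rho_l$ in order of non-increasing size. We shall choose pairwise disjoint nonempty sets $A_{\rho_1},\dots,A_{\rho_l}$ of new vertices. Put
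\[
B_\rho=\bigcup_{\rho\se\tau\in X}A_\tau,
\qquad
X_i=X\cup\bigcup_{j\le i}\gen{\rho_j\cup B_{\rho_j}}.
\]
Then $B_\rho\cap B_\tau=B_{\rho\cup\tau}$, and $B_\rho\ne\emptyset$ exactly when $\rho\in X$.

Suppose that $X_{i-1}$ has been constructed, and let $\rho=\rho_i$. Consider
\[
Z=\{\emptyset\}\cup\bigcup_{x\in V\sm\rho}\gen{B_{\rho x}}.
\]
The nerve of this family of simplices is $\link_X\rho$. By the nerve theorem \cite[Theorem 10.6]{Bj}, $Z$ is $(s-|\rho|-3)$-connected. By Lemma \ref{white}, $Z$ can be enlarged to a simplex by steps that are proper or have size at least $s-|\rho|$. We may assume that at least one vertex is added, and that the added vertices have not been used before. Let $A_\rho$ be the set of these vertices, so that the simplex is $\gen{B_\rho}$.

We claim that
\[
X_i\sm X_{i-1}=\{\beta\cup\alpha:\beta\in\gen{B_\rho}\sm Z,\ \alpha\se\rho\}.
\]
Let $\beta\se B_\rho$ and $\alpha\se\rho$. If $\beta\in Z$, then clearly $\beta\cup\alpha\in X_{i-1}$. Conversely, suppose $\beta\cup\alpha\in X_{i-1}$ and $\beta\neq\emptyset$. Then $\beta\se B_\rho\cap B_{\rho_j}$ for some $j<i$. By the choice of the order there is $x\in\rho_j\sm\rho$, and so $\beta\se B_{\rho x}$ and $\beta\in Z$. This proves the claim.

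By Lemma \ref{basic}(ii), the steps $[\sigma,T]$ from $Z$ to $\gen{B_\rho}$ give steps $[\sigma,T\cup\rho]$ from $X_{i-1}$ to $X_i$. They are good, because either $T\sm\sigma$ contains a vertex outside $V$ or $|T\cup\rho|\ge s$.

We arrive at $X_l=\{\alpha\cup\beta:\alpha\in X,\ \beta\se B_\alpha\}$. Choose $b\in A_\emptyset$, and note that $b\notin B_\alpha$ for $\alpha\ne\emptyset$. Add the intervals $[b\alpha,b\alpha\cup B_\alpha]$ for the nonempty faces $\alpha\in X$, in order of increasing size. These are steps, since $B_\alpha\se B_{\alpha'}$ for $\alpha'\se\alpha$. They are good, since $B_\alpha\ne\emptyset$. The result is a cone with apex $b$, and the steps of (C2) are good because $b\notin V$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
For a $d$-clutter $\cc$ the following are equivalent.
\begin{enumerate}
\item $\Gamma(\cc)$ is homotopy Cohen--Macaulay.
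\item $\cc[m]$ is chordal for some $m\ge0$.
\item $\cc[m]$ is chordal for all sufficiently large $m$.
\end{enumerate}
Moreover, if $\cc[m]$ is chordal, then so is $\cc[m+1]$.
\end{thm}
\begin{proof}
Let $\Gamma=\Gamma(\cc)$ and $r=\dim\Gamma$. By Lemma \ref{dict}, $\cc[m]$ is chordal if and only if $\Gamma\up_{r+2}\gen{V\cup Y}$, where $|Y|=m$. A simplex $\gen T$ with $|T|\ge r+2$ can be enlarged by the step $[w,Tw]$ for any new vertex $w$. This gives the last assertion. It also shows that (ii) and (iii) both say that $\Gamma\up_{r+2}\gen{V'}$ for some $V'$ with $|V'|\ge r+2$. By Theorem \ref{expand}, this holds if and only if $\link_\Gamma\rho$ is $(r-1-|\rho|)$-connected for all $\rho\in\Gamma$. Since this link has dimension $r-|\rho|$, that is condition (i).
\end{proof}

\begin{ex}
Let $\Gamma(\cc)$ be a triangulation of the Poincar\'e homology sphere. Then $I(\overline\cc)$ has a linear resolution over every field. But no $\cc[m]$ is chordal, because $\Gamma(\cc)$ is not simply connected.
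\end{ex}

This cannot happen in low degrees. In particular, the next result applies to Babson's dunce hat example in \cite{N} and to the $2$-clutters of \cite{BB}.

\begin{cor}
Let $\cc$ be a $d$-clutter with $d\le3$. Then $I(\overline\cc)$ has a linear resolution over every field if and only if $\cc[m]$ is chordal for some $m$.
\end{cor}
\begin{proof}
By Theorem \ref{main} and Reisner's criterion, we must show that if $\Gamma(\cc)$ is Cohen--Macaulay over every field, then it is homotopy Cohen--Macaulay. The reduced integral homology of each link vanishes below the top dimension. By the Hurewicz theorem, it suffices to show that a link of dimension $q\ge2$ is simply connected. Such a link has at most $q+d+2\le q+5$ vertices.

We prove by induction on $q\ge2$ that a complex $\Lambda$ on at most $q+5$ vertices is simply connected if
\[
\tH_i(\link_\Lambda\rho;\mathbb F_2)=0\quad\text{for all }\rho\in\Lambda\text{ and }i<q-|\rho|.
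\]
For $q=2$, take the graph of $\Lambda$ together with triangles of $\Lambda$ whose boundaries form a basis of its cycle space over $\mathbb F_2$. This subcomplex is $\mathbb F_2$-acyclic and has at most seven vertices. Every such complex is collapsible \cite{BD}, so $\Lambda$ is simply connected.

For $q>2$, let $v$ be a vertex and let $\Lambda-v$ be its deletion. If $\rho v\notin\Lambda$, deleting $v$ does not change the link of $\rho$. Otherwise there is an exact sequence
\[
\tH_i(\link_\Lambda\rho v)\to\tH_i(\link_{\Lambda-v}\rho)\to\tH_i(\link_\Lambda\rho).
\]
So $\Lambda-v$ satisfies the hypothesis for $q-1$ and is simply connected. Since $\link_\Lambda v$ is connected, van Kampen's theorem finishes the proof.
\end{proof}

In general, Theorem \ref{main} has no effective version.

\begin{cor}
There is no computable function $f$ such that $\cc[f(n)]$ is chordal for every clutter $\cc$ on $n$ vertices whose dual is homotopy Cohen--Macaulay of dimension $2$.
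\end{cor}
\begin{proof}
Given a connected complex $Z$ with at least two vertices, inflate each vertex to three vertices and let $\Gamma$ be the $2$-skeleton. Then $\Gamma$ is pure and $\pi_1(\Gamma)\cong\pi_1(Z)$. Its vertex links are $1$-skeleta of cones, hence connected. Write $\Gamma=\Gamma(\cc)$. If $f$ existed, $Z$ would be simply connected exactly when $\cc[f(n)]$ is chordal, which is a finite check. But simple connectivity of finite complexes is undecidable, by the Adian--Rabin theorem \cite{Ra}.
\end{proof}

\begin{rem}
For a pure $r$-dimensional complex, a step of size $r+1$ is a shelling step. So Lemma \ref{basic}(i) and Theorem \ref{expand} with $s=r+1$ show the following. A pure $r$-dimensional complex can be completed by shelling steps to the $r$-skeleton of some simplex if and only if its $(r-1)$-skeleton is homotopy Cohen--Macaulay. Extensions of non-shellable complexes by shelling steps were considered in \cite[Section 7]{DGL}.
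\end{rem}

\section{Shellable duals and ascent of clutters}

When the dual is shellable, the number of new variables needed equals the number of ascents needed. The coning in the following proof is the one used in \cite{G,Oh} to complete shellings.

\begin{thm}\label{ascent}
Let $\Gamma=\Gamma(\cc)$ be shellable of dimension $r$, and let $0\le m\le r$. Then $\cc[m]$ is chordal if and only if $\cc^{+m}$ is chordal.
\end{thm}
\begin{proof}
By Lemmas \ref{dict} and \ref{basic}(iii), $\cc^{+m}$ is chordal if and only if $\Gamma\up_{r+2-m}\gen V$. We compare this with the condition $\Gamma\up_{r+2}\gen{V\cup Y}$, where $|Y|=m$.

($\Rightarrow$): Restrict all complexes to $V$. A step $[\sigma,T]$ disappears if $\sigma$ meets $Y$. Otherwise it becomes the step $[\sigma,T\sm Y]$, of size at least $r+2-m$.

($\Leftarrow$): A cone over a shellable complex is shellable. Applying (C1) once for each element of $Y$ gives $\Gamma\up_{r+2}\Gamma*\gen Y$. Lemma \ref{basic}(ii) with $B=Y$ then gives $\Gamma*\gen Y\up_{r+2}\gen{V\cup Y}$.
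\end{proof}

\begin{cor}\label{bound}
Suppose that $I(\overline\cc)$ has linear quotients and $r=\dim\Gamma(\cc)\ge1$. If $0\le m\le r$ and the $(r-m)$-skeleton of $\Gamma(\cc)$ is vertex decomposable, then $\cc[m]$ is chordal. In particular, $\cc[r-1]$ is always chordal.
\end{cor}
\begin{proof}
The clutter $\cc^{+m}$ has a vertex decomposable dual, so it is chordal by \cite[Theorem 3.10]{N}. Now apply Theorem \ref{ascent}. For $m=r-1$ the skeleton is a connected graph.
\end{proof}

The case $m=0$ is Nikseresht's theorem itself. The complexes of \cite{BS,Oh} show that the bound $r-1$ is optimal.

\begin{ex}\label{quiet}
Bolognini and Sentinelli \cite[Section 4]{BS} give a pure $2$-dimensional complex $\Gamma_0$ on eight vertices whose graph is complete and in which every $4$-set contains at most two facets. (A collapsible $2$-complex on eight vertices admitting no inverse collapse was found earlier in \cite{LN}.) Oh \cite[Section 4]{Oh} proves that for $r\ge2$ the $r$-skeleton $E_r$ of the inflation of $\Gamma_0$ with all $|Q_p|=r-1$ is pure of dimension $r$ and $1$-decomposable. Here $E_2=\Gamma_0$.

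Let $\Gamma$, with vertex set $V$, have the same $2$-skeleton as some inflation of $\Gamma_0$. Its graph is complete. A $4$-set containing a missing triangle contains a second one, whether its fourth vertex lies in one of the three classes $Q_p$ already met or in a fourth class. So no proper step of size $4$ is possible inside $V$, and Lemma \ref{basic}(i) shows that $\Gamma\up_4\gen V$ fails. This has two consequences.
\begin{enumerate}
\item Let $\cc$ be the clutter on the vertices of $E_r$ with dual $E_r$. By Theorem \ref{ascent} and its proof, $\cc[r-2]$ is not chordal. So Corollary \ref{bound} is sharp for every $r\ge2$.
\item For $d\ge4$, inflate one vertex of $\Gamma_0$ to $d-3$ vertices and take the $2$-skeleton. The extra vertices can be shed in turn, and their links are connected graphs. So this complex, on $d+4$ vertices, is $1$-decomposable. It is the dual of a non-chordal $d$-clutter.
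\end{enumerate}
\end{ex}

\section{Chordality of clutters with $k$-decomposable dual}

From now on no new variables are allowed. We use two standard facts on the clique complex of a chordal graph \cite{BPe}. First, its facets are the nodes of a \emph{clique tree}, in which the facets containing any given vertex form a subtree. Second, if a face $\sigma$ does not contain all vertices, then some vertex outside $\sigma$ lies in a unique facet (Dirac's lemma).

\begin{lem}\label{twographs}
Suppose that $A$, $B$ and $A\cup B$ are $1$-Leray and that $A\cup B$ has a vertex. After possibly exchanging $A$ and $B$, there is a vertex $x$ lying in a unique facet $F$ of $A$ such that $x\notin B$ or $F\in B$.
\end{lem}
\begin{proof}
Take a clique tree of $A\cup B$, and color each facet by one of the complexes $A$, $B$ that contains it. Contracting the monochromatic edges gives a tree. A leaf of this tree, or its only node, corresponds to a monochromatic subtree $\mathcal T$, say of color $B$, that is joined to the rest by at most one edge.

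Let $\sigma$ be the intersection of the two ends of that edge, or $\sigma=\emptyset$ if there is no such edge. Let $\Omega$ be the union of the facets in $\mathcal T$. Then $\sigma\in A\cap B$ and $\Omega\sm\sigma\ne\emptyset$. By the subtree property, every face of $A\cup B$ meeting $\Omega\sm\sigma$ lies in a facet of $\mathcal T$, and hence in $B_\Omega$.

If $\Omega\sm\sigma$ contains a vertex of $A$, apply Dirac's lemma to $A_\Omega$ and $\sigma$. We get $x\in\Omega\sm\sigma$ lying in a unique facet $F$ of $A$, and $F\in B$. Otherwise apply it to $B_\Omega$ and $\sigma$. We get a vertex that lies in a unique facet of $B$ and is not in $A$.
\end{proof}

\begin{lem}\label{key}
Let $\Delta$ be a $2$-Leray complex on $U\cup\{a,b\}$, where $a,b\notin U$ and $U\in\Delta$. Then $\Delta$ can be reduced to $\gen U$ by $2$-collapses whose free faces meet $\{a,b\}$.
\end{lem}
\begin{proof}
On an induced subcomplex, a $2$-collapse either preserves the homotopy type or removes one facet of dimension at most $1$. So $2$-collapses preserve the $2$-Leray property. It therefore suffices to find one suitable free face when $\Delta\ne\gen U$.

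Let $A$, $B$ and $L$ consist of the sets $\tau\se U$ with $a\tau\in\Delta$, $b\tau\in\Delta$ and $ab\tau\in\Delta$, respectively. For nonempty $W\se U$ we have $\tH_i(A_W)\cong\tH_{i+1}(\Delta_{Wa})$. So $A$ is $1$-Leray, and likewise $B$.

Suppose first that $ab\notin\Delta$ and, say, $a\in\Delta$. If $A=\{\emptyset\}$, then $a$ is free. Otherwise $ax$ is free for a vertex $x$ lying in a unique facet of $A$. If $L=\{\emptyset\}$, then $ab$ is free. So assume that $L$ has a nonempty vertex set $N$.

For nonempty $W\se U$, the chain complex of the pair $(\Delta_{Wab},\gen W)$ is, up to shift and signs, the mapping cone of the map of augmented chain complexes $\widetilde C(L_W)\to\widetilde C(A_W)\oplus\widetilde C(B_W)$. This gives an exact sequence
\[
\tH_{i+2}(\Delta_{Wab})\to\tH_i(L_W)\to\tH_i(A_W)\oplus\tH_i(B_W).
\]
Since $\Delta$ is $2$-Leray,
\begin{equation}\label{inj}
\tH_i(L_W)\to\tH_i(A_W)\oplus\tH_i(B_W)\quad\text{is injective for all } i\ge0.
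\end{equation}
If $W\se N$ is a minimal non-face of $L$, then $\tH_{|W|-2}(L_W)\neq0$, so \eqref{inj} forces $W\notin A\cap B$. Hence $L=(A\cap B)_N$.

Now give the vertices of $B$ outside $N$ new names, so that $A\cap B=L$. Let $\Omega$ be a set of vertices of $A\cup B$, and let $W\se U$ be the set of their original names. Then $L_\Omega=L_W$, and the map \eqref{inj} factors through $\tH_i(A_\Omega)\oplus\tH_i(B_\Omega)$. So $\tH_i(L_\Omega)$ injects into this sum for all $i\ge0$. As $A$ and $B$ are $1$-Leray, the Mayer--Vietoris sequence gives $\tH_i((A\cup B)_\Omega)=0$ for $i\ge1$. Thus $A\cup B$ is $1$-Leray.

By Lemma \ref{twographs} and symmetry, there is a vertex $x$ lying in a unique facet $F$ of $A$ such that $x\notin N$ or $F\in L$. In the first case $aF$ is the only facet of $\Delta$ containing $ax$. In the second case $abF$ is the only one.
\end{proof}

\begin{thm}\label{one}
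Every $2$-clutter with $1$-decomposable dual is chordal.
\end{thm}
\begin{proof}
We use induction on $|V|$. Let $\Gamma=\Gamma(\cc)$. If $\Gamma$ is a simplex, add the remaining vertices one at a time and apply Lemma \ref{dict}. Otherwise choose a shedding face $S$ with $|S|\le2$ whose deletion and link are $1$-decomposable, and put $U=V\sm S$.

Let $\cd$ be obtained from $\cc$ by adding all $3$-subsets of $U$. Because $S$ is a shedding face, $\Gamma(\cd)$ is the deletion of $S$, and so $\Delta(\cd)=\Delta(\cc)\cup\gen U$. The deletion is shellable, so $\Delta(\cd)$ is $2$-Leray. By Lemma \ref{key}, with $b$ not a vertex if $|S|=1$, all faces of $\Delta(\cd)$ meeting $S$ can be removed by $2$-collapses whose free faces meet $S$.

The complex $\Delta(\cc)$ has the same faces meeting $S$. So the same collapses reduce it to the clique complex of the clutter induced on $U$. The dual of that clutter is $\link_\Gamma S$, so it is chordal by induction. Lemma \ref{dict} finishes the proof.
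\end{proof}

This is strictly stronger than the case $d=2$ of Nikseresht's theorem. For instance, the complex
\[
\gen{123,124,125,134,136,245,256,346,356,456}
\]
is the dual of a $2$-clutter on six vertices, and it is $1$-decomposable but not vertex decomposable (see \cite[Section 2]{G}).

To check the next examples, note that the facets of $\Gamma(\cc)$ containing $S$ are the complements of the non-circuits disjoint from $S$. A face $S$ is a shedding face if and only if, for every such non-circuit $G$ and every $s\in S$, some element of $G$ can be replaced by $s$ to give a non-circuit. We call that non-circuit a \emph{witness}.

\begin{ex}\label{nine}
Let $V=\{a,b,c,1,\dots,6\}$ and let $\theta$ be the permutation $(a\,b\,c)(1\,3\,5)(2\,4\,6)$. Let $\cc$ be the $2$-clutter with the following $35$ non-circuits: $abc$, the triples in the middle column below, and the images under $\theta$ and $\theta^2$ of those in the last three rows.
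\[
\begin{array}{c|l|l}
S&\text{non-circuits removed}&\text{witnesses}\\\hline
abc&124,\ 134,\ 145,\ 146&a14,\ b14,\ c14\\
a34&b15,\ b25,\ c25,\ c26&a15,a25,a26;\ b13,b23,c35,c36;\ b14,b24,c45,c46\\
bc&a15,\ a16,\ a25,\ a26&ab1,ab2;\ ac5,ac6\\
a&bc3,\ bc4&abc
\end{array}
\]
Shed the faces
\[
abc;\qquad a34,\ b56,\ c12;\qquad bc,\ ac,\ ab;\qquad a,\ b,\ c
\]
in this order. At each stage, the remaining non-circuits disjoint from $S$ are those in the corresponding row of the table, or their images under $\theta$ or $\theta^2$. The witnesses belong to the orbits of lower rows or equal $abc$, so they are still present. The links for the four rows are, respectively:
\begin{itemize}
\item the boundary of a tetrahedron;
\item the strip $\gen{c26,c16,b16,b15}$;
\item the join of an edge with a $4$-cycle;
\item two simplices sharing a face of codimension one.
\end{itemize}
All of these are vertex decomposable. At the end only the non-circuit $abc$ remains. Hence $\Gamma(\cc)$ is $2$-decomposable.

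The facets of $\Delta(\cc)$ are $12356$, $23456$ and the $\theta$-orbits of $a123$, $a456$, $ab34$, $ab45$, $ab56$. Explicitly, these orbits consist of
\begin{gather*}
a123,\ b345,\ c156,\ a456,\ b126,\ c234,\\
ab34,\ ab45,\ ab56,\ bc56,\ bc16,\ bc12,\ ac12,\ ac23,\ ac34,
\end{gather*}
and in addition the edge $14$, which lies in no circuit, is a facet by itself. Every pair other than $14$ lies in at least two facets. So $\cc$ has no simplicial maximal subcircuit and is not chordal.
\end{ex}

We pass to $d=3$ by gluing two copies of one clutter, as Benedetti and Bolognini \cite{BB} do in a different setting.

\begin{ex}\label{twelve}
Let $\cc$ be the clutter of Example \ref{nine}, fix $v\in V$ and put $U=V\sm v$. Take new vertices $P=\{p,p'\}$ and $Q=\{q,q'\}$. Define a $3$-clutter $\cd$ on $U\cup P\cup Q$ with two kinds of non-circuits:
\begin{itemize}
\item all $4$-sets meeting both $P$ and $Q$;
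\item the sets $uG$, where $G\in\overline\cc$ with $v$ renamed $u'$, and $(u,u')$ is one of $(p,p')$, $(p',p)$, $(q,q')$, $(q',q)$.
\end{itemize}

In $\Gamma(\cd)$ we shed $P$ and then $Q$. Witnesses of the first kind are obtained by replacing an element of $U$. Each of the two links is isomorphic to $\Gamma(\cc)\cup(v'*\link_{\Gamma(\cc)}v)$, where $v'$ is a new vertex. This complex is $2$-decomposable, as one sees by shedding $v'$. The non-circuits that remain are those of the first kind. They are the bases of a transversal matroid, so their complements generate a matroid complex. Hence $\Gamma(\cd)$ is $2$-decomposable.

Suppose that $\cd$ is chordal, and let $e$ be the first deleted maximal subcircuit that lies in a circuit meeting $P\cup Q$. All such circuits are still present when $e$ is deleted. If $e\se U$, then $e\in\cc$, so the closed neighborhood of $e$ contains $p$ and $q$ and is not a clique. Otherwise, by symmetry, $e=pE$ for a maximal subcircuit $E$ of $\cc$, with $v$ renamed $p'$. The closed neighborhood of $e$ is then $\{p\}\cup N_\cc[E]$. Since $E$ is not simplicial, this set contains a non-circuit $pG$. In both cases $e$ is not simplicial, a contradiction.
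\end{ex}

\begin{thm}
Let $d\ge1$ and $k\ge0$ with $(d,k)\ne(3,1)$. All $d$-clutters with $k$-decomposable dual are chordal if and only if $k=0$, $d=1$, or $(d,k)=(2,1)$.
\end{thm}
\begin{proof}
The three positive cases are \cite[Theorem 3.10]{N}, Fr\"oberg's theorem and Theorem \ref{one}. A $k$-decomposable complex is $(k+1)$-decomposable. So the negative cases follow from Example \ref{nine} for $d=2$, Example \ref{twelve} for $d=3$, and Example \ref{quiet}(ii) for $d\ge4$.
\end{proof}

We have not been able to decide the remaining case.

\begin{ques}
Is every $3$-clutter with $1$-decomposable dual chordal?
\end{ques}

\end{document}
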